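\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\min}{\operatorname{min}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\relint}{relint}
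\DeclareMathOperator{\Des}{Des}

\title{Schubert bases and subdivisions of Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Schubert matroids form an integral basis of the indicator group of Coxeter matroids, for every finite reflection group and every parabolic subgroup, and we expand an arbitrary Coxeter matroid in this basis. We also prove that regular subdivisions generate all linear relations among the indicator functions. As consequences, we obtain the universal valuation and the universal valuative invariant with values in any abelian group. This extends theorems of Derksen and Fink from ordinary matroids to all Coxeter matroids, and strengthens the description of rational valuative invariants by Eur, Sanchez, and Supina.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group, not necessarily crystallographic, with reduced root system $\Phi=(V,R)$ spanning $V$ and simple reflections $s_1,\dots,s_n$. Let $D\subseteq V$ be the closed dominant chamber. Fix $I\subseteq[n]$ and any point $\varpi\in D$ with stabilizer $W_I=\langle s_i\mid i\in I\rangle$, and put $\delta_B=u\varpi$ for $B=uW_I$. We write $\leq$ for the Bruhat order on $W/W_I$, and $B\leq^wC$ when $w^{-1}B\leq w^{-1}C$.

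A subset $M\subseteq W/W_I$ is a \textbf{Coxeter matroid} if it has a $\leq^w$-least element $\min^w(M)$ for each $w\in W$. Its \textbf{base polytope} is $P_M=\Conv(\delta_B\mid B\in M)$, and $\one_M\colon V\to\ZZ$ denotes the indicator function of $P_M$. Let $\Mat_{\Phi,I}$ be the set of Coxeter matroids in $W/W_I$. The functions $\one_M$ generate the \textbf{indicator group} $\II(\Mat_{\Phi,I})\subseteq\ZZ^V$.

\begin{definition}
A function $f$ from $\Mat_{\Phi,I}$ to an abelian group $A$ is a \textbf{valuation} if $\one_M\mapsto f(M)$ extends to a homomorphism $\II(\Mat_{\Phi,I})\to A$. It is a \textbf{valuative invariant} if moreover $f(wM)=f(M)$ for all $w$ and $M$.
\end{definition}

Coxeter matroids were introduced by Gelfand and Serganova, and include ordinary matroids, flag matroids, delta-matroids, and symplectic and orthogonal matroids; see \cite{BGW03}. For ordinary matroids, two theorems of Derksen and Fink \cite{DF10} govern the theory of valuations. First, a valuation may be prescribed freely on Schubert matroids, and is then determined. Second, a function is a valuation as soon as it satisfies inclusion-exclusion for matroid subdivisions. For general Coxeter matroids, Eur, Sanchez, and Supina \cite{ESS21} classified the valuations that are $W$-invariant and take values in a $\QQ$-vector space.

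We prove both theorems of Derksen and Fink for every pair $(\Phi,I)$. The resulting classification needs neither invariance nor rational coefficients, and it applies to functions that are only assumed to respect regular subdivisions.

\subsection{Main results}\

\smallskip
For $w\in W$ and $B\in W/W_I$, set $\Omega^w_B=\{C\mid B\leq^wC\}$ and $\Omega_B=\Omega^e_B$, so that $\Omega^w_B=w\Omega_{w^{-1}B}$. These sets are Coxeter matroids \cite[Theorem 4.5]{CDM21}, and we call all of them \textbf{Schubert matroids}. Let $\Sigma_\Phi$ be the Coxeter fan, whose maximal cones are the chambers $wD$, and let $W_\sigma$ be the stabilizer of a cone $\sigma\in\Sigma_\Phi$. For $M\in\Mat_{\Phi,I}$ define
\[
\Omega_\sigma(M):=W_\sigma\cdot\Omega^w_{\min^w(M)},\qquad\text{where }\sigma\subseteq wD.
\]
We will see that this is a Schubert matroid independent of the choice of $w$.

For a set $S$, let $\ZZ[S]$ be the free abelian group with basis $\{\be_x\}_{x\in S}$. Let $K_{\Phi,I}$ be the group of tuples $(\xi_w)_{w\in W}$ of elements of $\ZZ[W/W_I]$ such that
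\[
\xi_w-\xi_{ws_i}\in(1-ws_iw^{-1})\,\ZZ[W/W_I]\qquad\text{for all }w\in W\text{ and }i\in[n].
\]

\begin{maintheorem}\label{thm:A}
The indicator functions of the distinct Schubert matroids form a $\ZZ$-basis of $\II(\Mat_{\Phi,I})$, and every $M\in\Mat_{\Phi,I}$ satisfies
\begin{equation}\label{eq:expansion}
\one_M=\sum_{\sigma\in\Sigma_\Phi}(-1)^{\codim\sigma}\,\one_{\Omega_\sigma(M)}.
\end{equation}
The function $\mathcal F(M):=(\be_{\min^w(M)})_{w\in W}$ induces an isomorphism $\II(\Mat_{\Phi,I})\to K_{\Phi,I}$. Thus every valuation $\Mat_{\Phi,I}\to A$ factors through $\mathcal F$ by a unique homomorphism $K_{\Phi,I}\to A$.
\end{maintheorem}

When $\Phi$ is crystallographic, Schubert matroids are realized by general points of translated Schubert varieties. Hence an identity between valuations holds for all Coxeter matroids once it holds for the realizable ones.

\medskip
The second theorem concerns the relations among the functions $\one_M$. A \textbf{subdivision} of $M$ is a polyhedral complex with support $P_M$ whose cells are base polytopes of members of $\Mat_{\Phi,I}$. It is \textbf{regular} if its maximal cells are the maximal domains of linearity of a convex function on $P_M$. A function $f$ \textbf{respects} the subdivision if
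\begin{equation}\label{eq:subdivision}
f(M)=\sum_N(-1)^{\dim P_M-\dim P_N}f(N),
\end{equation}
where $P_N$ runs over the interior cells, meaning those not contained in the relative boundary of $P_M$.

\begin{maintheorem}\label{thm:B}
For a function $f$ from $\Mat_{\Phi,I}$ to an abelian group, the following are equivalent:
\begin{enumerate}
\item $f$ is a valuation;
\item $f$ respects all subdivisions;
\item $f$ respects all regular subdivisions.
\end{enumerate}
\end{maintheorem}

In type $A$ we show further that the relations $\one_P+\one_Q=\one_{P\cup Q}+\one_{P\cap Q}$ suffice, whereas subdivisions into two pieces do not (Theorem~\ref{thm:typeA}).

\medskip
We finally return to invariants. Let $\{U_B\}$ be the standard basis of $\ZZ^{W/W_I}$. By \cite[Theorem B]{ESS21}, the function
\[
\mathcal G(M)=\sum_{w\in W}U_{w^{-1}\min^w(M)}
\]
is the universal valuative invariant over $\QQ$. It is not universal over $\ZZ$, and the next theorem supplies its replacement. For $J\subseteq[n]$, let $B_J$ denote the least element of the orbit $W_JB$.

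\begin{maintheorem}\label{thm:C}
The function
\[
\mathcal S\colon\Mat_{\Phi,I}\to\ZZ^{W/W_I},\qquad
M\mapsto\sum_{J\subseteq[n]}(-1)^{|J|}\sum_{wW_J\in W/W_J}U_{(w^{-1}\min^w(M))_J}
\]
is a valuative invariant. Every valuative invariant $g$ with values in an abelian group factors through $\mathcal S$ by a unique homomorphism, namely $U_B\mapsto g(\Omega_B)$.

The function $\mathcal G$ has the analogous universal property for modules over a commutative ring $\Bbbk$ if and only if $|W|$ is invertible in $\Bbbk$. In that case $g=\psi\circ\mathcal G$, where
\[
\psi(U_B)=\sum_{J\subseteq[n]}\frac{(-1)^{|J|}}{|W_J|}\,g(\Omega_{B_J}).
\]
\end{maintheorem}

\subsection{Relation to earlier work}

For ordinary matroids, the Schubert bases with and without symmetry, and the equivalence of (1) and (2) in Theorem~\ref{thm:B}, are in \cite{DF10}. Eur, Fink, Larson, and Spink obtained the Schubert basis for delta-matroids \cite[\S2]{EFLS24}. In general type, \cite{ESS21} shows that the $\Omega_B$ give a basis after tensoring with $\QQ$ and identifying each $M$ with its $W$-translates. Taking $\Bbbk=\QQ$ in Theorem~\ref{thm:C} recovers this result and solves the recursion for $\psi$ given there. To our knowledge, Theorems~\ref{thm:A} and~\ref{thm:B} are new already for flag matroids.

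The proofs in \cite{DF10,EFLS24} establish identities among unbounded polyhedra and then intersect them with a hypersimplex or a cube. As observed in \cite[\S3.3]{ESS21}, such intersections need not be base polytopes for other pairs $(\Phi,I)$. We replace this step in two ways.
\begin{itemize}
\item \emph{Generators}: Formula \eqref{eq:expansion} is modeled on the Brianchon--Gram type decomposition of \cite[Theorem 4.2]{DF10}. We verify it through the vertices $\min^w(M)$, so no inequalities for Schubert polytopes are needed. The map $\mathcal F$ and its injectivity come from \cite{ESS21}; the determination of its image is new.
\item \emph{Relations}: We encode regular subdivisions by piecewise isometries of $V$, which we call foldings, and use them to compare $f(M)$ with $f(M\cup Ms_i)$. Foldings are suggested by valuated matroids and flag matroids \cite{Spe08,BEZ21}, and by the positively folded galleries of \cite{GL05}. The operations $M\mapsto M\cup Ms_i$ form a $0$-Hecke action; the $0$-Hecke algebra also appears in \cite{ESS21}, for a different purpose.
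\end{itemize}

\section{The Schubert basis}

We collect facts on Coxeter matroids in \S\ref{sec:prelim} and on the Euler characteristic in \S\ref{sec:euler}. Theorem~\ref{thm:A} is proved in \S\ref{sec:proofA}, and Theorem~\ref{thm:C} in \S\ref{sec:proofC}.

\subsection{Coxeter matroids and their faces}\label{sec:prelim}

Our references for reflection groups are \cite{Hum90,BB05}.

\begin{notation}
Let $R^+$ be the positive roots and $\alpha_1,\dots,\alpha_n$ the simple roots. We write
\begin{itemize}
\item $\beta^\vee=2\beta/\ip\beta\beta$, so that the reflection in $\beta\in R$ is $s_\beta v=v-\ip{\beta^\vee}{v}\beta$,
\item $\Des(w)=\{j\mid w\alpha_j\notin R^+\}$ for the right descent set of $w$,
\item $V_J=\operatorname{span}(\alpha_j\mid j\in J)$, and $\Phi_J=(V_J,R\cap V_J)$ for the root system of $W_J$, and
\item $D_J=D\cap V_J^\perp$.
\end{itemize}
The cones of $\Sigma_\Phi$ are the $\sigma=wD_J$. Such a cone has codimension $|J|$ and stabilizer $W_\sigma=wW_Jw^{-1}$, and the chambers containing it are the $wuD$ with $u\in W_J$.
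\end{notation}

We use the following standard properties of the Bruhat order on $W/W_I$.
\begin{enumerate}
\item[(B1)] It is generated by the relations $B<s_\beta B$ for $\beta\in R^+$ with $\ip\beta{\delta_B}>0$. Hence $B<^wC$ implies $\ip\lambda{\delta_B}\geq\ip\lambda{\delta_C}$ for $\lambda\in wD$, strictly if $\lambda$ is in the interior.
\item[(B2)] The projection $\pi\colon W\to W/W_I$ preserves order, and so does the map taking a coset to its least element.
\item[(B3)] (Lifting property.) For a simple reflection $s$, the maps $B\mapsto\min(B,sB)$ and $B\mapsto\max(B,sB)$ preserve order.
\item[(B4)] Each $W_J$-orbit has a least element, which is its only element $C$ with $\ip{\alpha_j}{\delta_C}\geq0$ for all $j\in J$. It has a greatest element, characterized by the opposite inequalities.
\end{enumerate}
Property (B2) immediately gives the following.

\begin{lemma}\label{lem:projection}
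If $M\in\Mat_{\Phi,\emptyset}$, then $\pi(M)\in\Mat_{\Phi,I}$ and $\min^w(\pi(M))=\pi(\min^w(M))$. If $N\in\Mat_{\Phi,I}$, then $\pi^{-1}(N)\in\Mat_{\Phi,\emptyset}$, and $\min^w(\pi^{-1}(N))$ is the $\leq^w$-least element of the coset $\min^w(N)$.
\end{lemma}

The points $\delta_B$ lie on a sphere, so any set of them is in convex position. We recall the theorem of Gelfand and Serganova, which holds for every choice of $\varpi$.

\begin{theorem}[{\cite[Theorem 6.3.1]{BGW03}}]\label{thm:GS}
A nonempty set $M\subseteq W/W_I$ is a Coxeter matroid if and only if every edge of $\Conv(\delta_B\mid B\in M)$ is parallel to a root.
\end{theorem}

For $\sigma\in\Sigma_\Phi$, put $M^\sigma=\{\min^w(M)\mid\sigma\subseteq wD\}$.

\begin{lemma}\label{lem:face}
The set $M^\sigma$ is a Coxeter matroid contained in one $W_\sigma$-orbit, and $M^{\{0\}}=M$. If $\sigma\subseteq wD$, then $\min^w(M^\sigma)=\min^w(M)$.
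\end{lemma}

\begin{proof}
By (B1), the chamber $wD$ lies in the outer normal cone of $P_M$ at $\delta_{\min^w(M)}$. Thus $\Sigma_\Phi$ refines the normal fan of $P_M$, and $M^\sigma$ indexes the vertices of the face maximizing any $\lambda\in\relint\sigma$. Each edge of this face is parallel to a root $\beta$ orthogonal to $\sigma$. Its endpoints have equal length, so they are exchanged by $s_\beta\in W_\sigma$. The assertions follow from Theorem~\ref{thm:GS} and the connectedness of the graph of a polytope.
\end{proof}

\subsection{The Euler characteristic}\label{sec:euler}

On the group generated by indicator functions of closed polyhedra in $V$, there is a unique homomorphism $\chi$ to $\ZZ$ taking the value $1$ on every nonempty polyhedron \cite[\S I.7]{Bar02}. Suppose $g\colon V\to A$ takes finitely many values and its level sets are Boolean combinations of polyhedra. We put $\int g\,d\chi=\sum_{a\in A}\chi(g^{-1}(a))\,a$. Two properties are needed.
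\begin{enumerate}
\item[(E1)] If $V=V'\oplus V''$, then $\int_Vg\,d\chi=\int_{V'}\int_{V''}g\,d\chi\,d\chi$. Indeed, this holds for the indicator function of a polyhedron, since its projection is a polyhedron.
\item[(E2)] If $Q$ is a polyhedron with lineality space $L$, then $\chi(\relint Q)$ equals $(-1)^{\dim Q/L}$ when $Q/L$ is bounded, and $0$ otherwise. This is Euler's relation. In particular, open half-spaces have $\chi=0$.
\end{enumerate}

The next lemma is contained in \cite[\S2.3]{ESS21}. We include a direct proof.

\begin{lemma}\label{lem:vertex}
For $M_k\in\Mat_{\Phi,I}$ and $a_k\in\ZZ$, we have $\sum_ka_k\one_{M_k}=0$ if and only if $\sum_ka_k\mathcal F(M_k)=0$.
\end{lemma}

\begin{proof}
Let $h_k$ be the support function of $P_{M_k}$, so $h_k(\lambda)=\ip\lambda{\delta_{\min^w(M_k)}}$ on $wD$.

Suppose $\sum a_k\one_{M_k}=0$. Multiply by the indicator function of $\{v\mid\ip\lambda v\geq c\}$ and apply $\chi$. We find that the $a_k$ with $h_k(\lambda)\geq c$ sum to zero. As $c$ is arbitrary, so do those with $h_k(\lambda)=c$. Choosing $\lambda\in wD$ that takes distinct values on the points $\delta_B$ gives $\sum a_k\be_{\min^w(M_k)}=0$.

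Conversely, suppose $\sum a_k\mathcal F(M_k)=0$, and fix $v\in V$. The polyhedron $Q_k=\{\lambda\mid h_k(\lambda)\leq\ip\lambda v-1\}$ is nonempty exactly when $v\notin P_{M_k}$. Whether a given $\lambda\in wD$ lies in $Q_k$ depends only on $\min^w(M_k)$, so $\sum a_k\one_{Q_k}=0$. Applying $\chi$ gives $\sum a_k(1-\one_{M_k}(v))=0$. Since $\sum a_k=0$, we are done.
\end{proof}

In particular, the notion of a valuation does not depend on $\varpi$.

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

We need two lemmas about the sets $W_\sigma\Omega^w_B$. The first, together with Lemma~\ref{lem:face}, shows that $\Omega_\sigma(M)$ is well defined.

\begin{lemma}\label{lem:saturation}
If $\sigma=wD_J$, then $W_\sigma\Omega^w_B=w\Omega_{(w^{-1}B)_J}$. This Schubert matroid depends only on $\sigma$ and the orbit $X=W_\sigma B$. We denote it by $\Omega(\sigma,X)$.
\end{lemma}

\begin{proof}
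For a simple reflection $s$ we have $\Omega_B\cup s\Omega_B=\Omega_{\min(B,sB)}$. Indeed, by (B3), if $C\geq B$ then both $C$ and $sC$ are at least $\min(B,sB)$, and if $C\geq\min(B,sB)$ then $\max(C,sC)\geq\max(B,sB)\geq B$.

It follows that $\Omega_{B_J}$ is $W_J$-stable, so it contains $W_J\Omega_B$. Descending from $B$ to $B_J$ by simple reflections of $W_J$ gives the reverse inclusion. Translating by $w$ yields the formula. The element $(w^{-1}B)_J$ is unchanged when $B$ varies in $X$ or $w$ varies in $wW_J$, so the last assertion follows from $W_J$-stability.
\end{proof}

\begin{lemma}\label{lem:key}
Let $u,w\in W$ and $\sigma=wD_J$, where $J\subseteq\Des(u^{-1}w)$. Then
\[
\min^u(W_\sigma\Omega^w_B)=\min^u(\Omega^w_B)\qquad\text{for all }B\in W/W_I.
\]
\end{lemma}

\begin{proof}
After translating by $w^{-1}$ we may assume $w=e$. Let $\lambda$ be interior to $uD$. The hypothesis says that $\ip\lambda{\alpha_j}<0$ for $j\in J$. The element $C=\min^u(W_J\Omega_B)$ maximizes $\lambda$ on a $W_J$-stable set, so
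\[
0\leq\ip\lambda{\delta_C-s_j\delta_C}=\ip{\alpha_j^\vee}{\delta_C}\ip\lambda{\alpha_j}\qquad(j\in J).
\]
By (B4), $C$ is the greatest element of its $W_J$-orbit. This orbit meets the upper set $\Omega_B$. Hence $C\in\Omega_B$, and so $C=\min^u(\Omega_B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions defining $K_{\Phi,I}$ say that, for each cone $\sigma$ of codimension one, the two elements $\xi_w$ with $\sigma\subseteq wD$ have the same image in $\ZZ[W_\sigma\backslash W/W_I]$. By Lemmas~\ref{lem:face} and~\ref{lem:vertex}, $\mathcal F$ therefore induces an injection $\II(\Mat_{\Phi,I})\to K_{\Phi,I}$.

Let $\xi\in K_{\Phi,I}$ and let $\sigma$ be any cone. The chambers containing $\sigma$ are connected through walls containing $\sigma$. So all $\xi_w$ with $\sigma\subseteq wD$ have the same image $\sum_X\xi_\sigma(X)\be_X$ in $\ZZ[W_\sigma\backslash W/W_I]$. Define
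\[
\Theta(\xi)=\sum_{\sigma\in\Sigma_\Phi}(-1)^{\codim\sigma}\sum_X\xi_\sigma(X)\,\one_{\Omega(\sigma,X)}.
\]
We claim that $\mathcal F(\Theta(\xi))=\xi$. Fix $u\in W$. Every cone has a unique expression $wD_J$ with $J\subseteq\Des(u^{-1}w)$, obtained by taking $u^{-1}w$ longest in its coset modulo $W_J$. Write $\xi_w=\sum_B\xi_w(B)\be_B$. By Lemma~\ref{lem:key}, the $u$-component of $\mathcal F(\Theta(\xi))$ is
\[
\sum_{w\in W}\Big(\sum_{J\subseteq\Des(u^{-1}w)}(-1)^{|J|}\Big)\sum_B\xi_w(B)\,\be_{\min^u(\Omega^w_B)}.
\]
The sum in parentheses vanishes unless $w=u$. Since $\min^u(\Omega^u_B)=B$, what remains is $\xi_u$. This proves the claim.

Thus $\mathcal F$ is an isomorphism with inverse $\Theta$, and the identity $\one_M=\Theta(\mathcal F(M))$ is \eqref{eq:expansion}. In particular, the Schubert matroids span.

Suppose $\sum a_\Omega\one_\Omega=0$ is a nontrivial relation among distinct Schubert matroids. Among those with nonzero coefficient, choose one that is minimal under inclusion, say $\Omega^w_B$. Every Coxeter matroid $N$ with $\min^w(N)=B$ is contained in $\Omega^w_B$. So the coefficient of $\be_B$ in the $w$-component of $\sum a_\Omega\mathcal F(\Omega)$ is $a_{\Omega^w_B}\neq0$, contradicting Lemma~\ref{lem:vertex}.
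\end{proof}

\subsection{Valuative invariants over the integers}\label{sec:proofC}

The group $W$ permutes the Schubert basis, and it remains to find the orbits. For $S\subseteq W/W_I$, put $z_S=\sum_{C\in S}\delta_C$. For a root $\beta$, call $S$ \textbf{$\beta$-closed} if $s_\beta C\in S$ whenever $C\in S$ and $\ip\beta{\delta_C}>0$. Pairing $C$ with $s_\beta C$ shows that
\begin{equation}\label{eq:closed}
\text{if $S$ is $\beta$-closed, then }\ip\beta{z_S}\leq0,\text{ with equality exactly when }s_\beta S=S.
\end{equation}
Let $J(B)=\{j\in[n]\mid\ip{\alpha_j}{\delta_B}\geq0\}$.

\begin{lemma}\label{lem:stabilizer}
We have $w\Omega_B=\Omega_C$ if and only if $B=C$ and $w\in W_{J(B)}$.
\end{lemma}

\begin{proof}
If $j\in J(B)$, then $s_j$ stabilizes $\Omega_B$ by Lemma~\ref{lem:saturation}. If $j\notin J(B)$, it does not, since $s_jB<B$. By (B1), $\Omega_B$ is $\alpha_j$-closed for every $j$. Hence \eqref{eq:closed} shows that $z_{\Omega_B}$ lies in $-D$ and has stabilizer $W_{J(B)}$.

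If $w\Omega_B=\Omega_C$, then $wz_{\Omega_B}=z_{\Omega_C}$. Each $W$-orbit meets $-D$ only once, so $w$ fixes $z_{\Omega_B}$. Thus $w\in W_{J(B)}$, and $\Omega_C=\Omega_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A} and Lemma~\ref{lem:stabilizer}, there is a well-defined homomorphism $\II(\Mat_{\Phi,I})\to\ZZ^{W/W_I}$ with $\one_{w\Omega_B}\mapsto U_B$. It is $W$-invariant, and every $W$-invariant homomorphism factors uniquely through it. By \eqref{eq:expansion} and Lemma~\ref{lem:saturation}, it sends $\one_M$ to $\mathcal S(M)$. This proves the first part.

Suppose $|W|$ is invertible in $\Bbbk$, and define an endomorphism of $\Bbbk^{W/W_I}$ by
\[
T(U_B)=\sum_J(-1)^{|J|}|W_J|^{-1}U_{B_J}.
\]
The element $(w^{-1}\min^w(M))_J$ depends only on $wW_J$, so $T\circ\mathcal G=\mathcal S$. In particular $T(\mathcal G(\Omega_B))=U_B$. Thus $T$ is surjective, and hence invertible. This gives the universality of $\mathcal G$ and the formula for $\psi$.

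Conversely, $\mathcal G(W/W_I)=|W|\,U_{eW_I}$. So the constant valuation $1\in\Bbbk$ factors through $\mathcal G$ only if $|W|$ is invertible.
\end{proof}

\begin{corollary}
As a $W$-module, $\II(\Mat_{\Phi,I})\cong\bigoplus_{B\in W/W_I}\ZZ[W/W_{J(B)}]$. Its rank is
\[
\sum_{J\subseteq[n]}(-1)^{|J|}\,|W/W_J|\cdot|W_J\backslash W/W_I|.
\]
\end{corollary}

\begin{proof}
The decomposition follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:stabilizer}. Both the elements with no descent in $J$ and those with $J\subseteq\Des(w)$ are counted by $|W/W_J|$. So inclusion-exclusion gives $|W/W_{J(B)}|=\sum_{J\subseteq J(B)}(-1)^{|J|}|W/W_J|$. By (B4), the $B$ with $J\subseteq J(B)$ represent the $W_J$-orbits.
\end{proof}

For $I=\emptyset$, the rank is the number of pairs of elements of $W$ without a common descent. For complete flag matroids on $2$, $3$, and $4$ elements it is $3$, $19$, and $211$.

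\section{Subdivisions of Coxeter matroids}

The main work for Theorem~\ref{thm:B} takes place in the case $I=\emptyset$. In \S\ref{sec:foldings} we introduce foldings. In \S\ref{sec:parabolic} we restrict the associated relations to parabolic cosets, which permits an induction on rank in \S\ref{sec:proofB}. Shorter relations in type $A$ are treated in \S\ref{sec:typeA}.

\subsection{Foldings}\label{sec:foldings}

We recall the usual duality for regular subdivisions. Let $h\colon V\to\RR$ be a maximum of finitely many affine functions, and let $P$ be the convex hull of its gradients. The subdifferential $\partial h(\lambda)$ is the convex hull of the gradients that occur arbitrarily near $\lambda$, and these polytopes are the cells of a regular subdivision of $P$.

For a cell $Q$, the set $\{\lambda\mid\partial h(\lambda)=Q\}$ is the relative interior of a polyhedron $Q^*$ of dimension $n-\dim Q$, and $Q\mapsto Q^*$ reverses inclusions. The lineality space of $Q^*$ has dimension $n-\dim P$, and $Q^*$ is bounded modulo this space exactly when $Q$ is an interior cell. Hence, by (E2), any function $g$ on the cells satisfies
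\begin{equation}\label{eq:duality}
\int_Vg(\partial h(\lambda))\,d\chi(\lambda)=\sum_{Q\text{ interior}}(-1)^{\dim P-\dim Q}g(Q).
\end{equation}

\begin{definition}
A \textbf{folding} for $\Phi$ is a continuous map $\phi\colon V\to V$ such that
\begin{enumerate}
\item $V$ is a finite union of $n$-dimensional polyhedra, called \textbf{pieces}, on each of which $\phi(\lambda)=x^{-1}\lambda+c$ for some $x\in W$ and $c\in V$, and
\item the function $\lambda\mapsto\ip p{\phi(\lambda)}$ is convex for every $p\in D$.
\end{enumerate}
We call $x$ the \textbf{label} of the piece. Let $M(\phi)\subseteq W$ be the set of all labels, and $M_\lambda(\phi)$ the set of labels of pieces containing $\lambda$. These sets do not depend on the choice of pieces.
\end{definition}

On a piece labeled $x$, the function $h=\ip p{\phi(\cdot)}$ has gradient $xp$. So $h$ gives a regular subdivision of $\Conv(M(\phi)p)$ with cells
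\begin{equation}\label{eq:cells}
\partial h(\lambda)=\Conv(M_\lambda(\phi)p).
\end{equation}

\begin{lemma}\label{lem:folding}
For every folding $\phi$, the sets $M(\phi)$ and $M_\lambda(\phi)$ belong to $\Mat_{\Phi,\emptyset}$.
\end{lemma}

\begin{proof}
Take $p$ in the interior of $D$, so that $x\mapsto xp$ is injective. Every piece meeting the interior of $\{xp\}^*$ has label $x$. Hence $\phi(\lambda)-x^{-1}\lambda$ is constant on $\{xp\}^*$.

Let $Q=[xp,yp]$ be an edge of the subdivision. Then $x^{-1}\lambda-y^{-1}\lambda$ is constant on the $(n-1)$-dimensional polyhedron $Q^*$. Thus $yx^{-1}$ fixes a hyperplane pointwise. It is therefore a reflection of $W$, and $Q$ is parallel to a root. Each edge of $\Conv(M(\phi)p)$ is a union of edges of the subdivision. Now apply Theorem~\ref{thm:GS}.
\end{proof}

\begin{definition}
A function $f\colon\Mat_{\Phi,\emptyset}\to A$ \textbf{respects foldings} if
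\[
f(M(\phi))=\int_Vf(M_\lambda(\phi))\,d\chi(\lambda)\qquad\text{for every folding }\phi.
\]
It is \textbf{local} if there are functions $g_w\colon W\to A$ with $f(M)=\sum_{w\in W}g_w(\min^w(M))$ for all $M$.
\end{definition}

Theorem~\ref{thm:B} will follow from the next statement, which we prove in \S\ref{sec:proofB}.

\begin{proposition}\label{prop:local}
Every function on $\Mat_{\Phi,\emptyset}$ that respects foldings is local.
\end{proposition}

\subsection{Restriction to parabolic cosets}\label{sec:parabolic}

Fix a simple reflection $s=s_i$ and put $\alpha=\alpha_i$. For $M\in\Mat_{\Phi,\emptyset}$ write
\[
M^+=M\cup Ms.
\]
Lemma~\ref{lem:projection}, applied with $I=\{i\}$, shows that $M^+$ is a Coxeter matroid and that
\begin{equation}\label{eq:plus}
\min^w(M^+)\text{ is the $\leq^w$-smaller of $x$ and $xs$, where }x=\min^w(M).
\end{equation}

Let $\sigma=wD_J$. Every coset $X=W_\sigma x$ can be written as $X=wW_Jd$ with $d$ shortest in $W_Jd$, which means that $d^{-1}\alpha_j\in R^+$ for all $j\in J$.

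\begin{lemma}\label{lem:restriction}
Let $X=wW_Jd$ be as above, and suppose that $f\colon\Mat_{\Phi,\emptyset}\to A$ respects foldings.
\begin{enumerate}
\item The map $N\mapsto wNd$ is a bijection from $\Mat_{\Phi_J,\emptyset}$ to the set of Coxeter matroids contained in $X$. Moreover, $\min^{wu}(wNd)=w\min^u(N)d$ for $u\in W_J$.
\item The function $N\mapsto f(wNd)$ respects foldings for $\Phi_J$.
\item If $d\alpha\notin V_J$, then the functions $N\mapsto f(wNds)$ and $N\mapsto f((wNd)^+)$ are defined and respect foldings for $\Phi_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in D$, write $dp=q+q'$ with $q\in V_J$ and $q'\in V_J^\perp$. Since $\ip{\alpha_j}q=\ip{d^{-1}\alpha_j}p$, the point $q$ is dominant for $\Phi_J$, and strictly dominant if $p$ is. Below, $\mu$ ranges over $V_J$ and $\nu$ over $V_J^\perp$.

(1) Take $p$ strictly dominant. For $N\subseteq W_J$ we have $\Conv(wNdp)=w(\Conv(Nq)+q')$, so the bijection follows from Theorem~\ref{thm:GS}. If $\mu+\nu$ is strictly dominant, then $\mu$ is strictly dominant for $\Phi_J$. For $u,y\in W_J$ we have
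\[
\ip{wu(\mu+\nu)}{wydp}=\ip{u\mu}{yq}+\ip\nu{q'}.
\]
Maximizing over $y\in N$ and using (B1) gives the formula for $\min^{wu}$.

(2) Given a folding $\psi$ for $\Phi_J$, define $\phi\colon V\to V$ by
\[
\phi(w(\mu+\nu))=d^{-1}(\psi(\mu)+\nu).
\]
Its pairing with $p\in D$ is $\ip q{\psi(\mu)}+\ip{q'}\nu$, which is convex. A piece $Q$ of $\psi$ labeled $y$ gives a piece $w(Q+V_J^\perp)$ of $\phi$ labeled $wyd$. Hence $\phi$ is a folding, with
\[
M(\phi)=wM(\psi)d\qquad\text{and}\qquad M_{w(\mu+\nu)}(\phi)=wM_\mu(\psi)d.
\]
Apply the hypothesis to $\phi$, and integrate first over $\nu$ using (E1) and $\chi(V_J^\perp)=1$.

(3) For $j\in J$, the positive root $d^{-1}\alpha_j$ differs from $\alpha$, so $sd^{-1}\alpha_j\in R^+$. Thus (1) and (2) also apply to $ds$ in place of $d$. This settles the first function, and shows that $s\circ\phi$ is a folding.

For the second function, put $t=\ip{\alpha^\vee}{\phi(\cdot)}$. Let $\theta$ equal $\phi$ where $t\geq0$, and $s\phi=\phi-t\alpha$ where $t\leq0$. For $p\in D$ we have $\ip p\alpha\geq0$, and therefore
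\[
\ip p{\theta(\lambda)}=\max\big(\ip p{\phi(\lambda)},\ip p{s\phi(\lambda)}\big)
\]
is convex. For fixed $\mu$, the function
\[
\nu\mapsto t(w(\mu+\nu))=\ip{d\alpha^\vee}{\psi(\mu)}+\ip{d\alpha^\vee}\nu
\]
is affine and nonconstant, because $d\alpha\notin V_J$. Hence $\{t=0\}$ cuts each piece $w(Q+V_J^\perp)$ into two $n$-dimensional polyhedra, on which $\theta$ has labels $wyd$ and $wyds$. So $\theta$ is a folding with $M(\theta)=(wM(\psi)d)^+$.

Fix $\mu$ and put $F=wM_\mu(\psi)d$. As a function of $\nu$, the set $M_{w(\mu+\nu)}(\theta)$ equals $F^+$ on an affine hyperplane of $V_J^\perp$, and equals $F$ and $Fs$ on the two complementary open half-spaces. These three regions have Euler characteristics $1$, $0$, and $0$. Applying the hypothesis to $\theta$ and using (E1) gives
\[
f\big((wM(\psi)d)^+\big)=\int_{V_J}f\big((wM_\mu(\psi)d)^+\big)\,d\chi(\mu).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

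We next construct a subdivision of $M^+$ in which $M$ is one cell and all other cells are built from the faces $M^\sigma$ with $\sigma\neq\{0\}$.

\begin{lemma}\label{lem:homotopy}
For each $M\in\Mat_{\Phi,\emptyset}$ there is a folding $\phi$ with $M(\phi)=M^+$ such that, for $\sigma\in\Sigma_\Phi$, $\lambda\in\relint\sigma$, and any $x\in M^\sigma$,
\[
M_\lambda(\phi)=
\begin{cases}
M^\sigma&\text{if }\ip{x\alpha^\vee}\lambda>-1,\\
(M^\sigma)^+&\text{if }\ip{x\alpha^\vee}\lambda=-1,\\
M^\sigma s&\text{if }\ip{x\alpha^\vee}\lambda<-1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Define $\phi_M(\lambda)=\min^w(M)^{-1}\lambda$ for $\lambda\in wD$. By (B1),
\[
\ip p{\phi_M(\lambda)}=\max_{x\in M}\ip{xp}\lambda
\]
for $p$ in the interior of $D$, and hence for all $p\in D$. As $D$ spans $V$, the map $\phi_M$ is well defined, and it is a folding. Put $t=\ip{\alpha^\vee}{\phi_M(\cdot)}$. By \eqref{eq:plus}, for $p\in D$ we have
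\[
\ip p{\phi_{M^+}}=\max\big(\ip p{\phi_M},\ip p{s\phi_M}\big)=\ip p{\phi_M}+\max(0,-t)\ip p\alpha.
\]
Now set $\phi=\phi_M+\max(0,-t-1)\,\alpha$. Since $\ip p\alpha\geq0$,
\[
\ip p\phi=\max\big(\ip p{\phi_M},\ \ip p{\phi_{M^+}}-\ip p\alpha\big),
\]
which is a maximum of two convex functions.

Consider a chamber $wD$, and let $x=\min^w(M)$. On this chamber $t=\ip{x\alpha^\vee}\cdot$, which has a constant nonzero sign in the interior. On $wD\cap\{t\geq-1\}$ we have $\phi=\phi_M$, giving a piece labeled $x$. The set $wD\cap\{t\leq-1\}$ is nonempty exactly when the sign is negative, that is, when $xs<^wx$. It is then $n$-dimensional, and $\phi=s\phi_M-\alpha$ on it, giving a piece labeled $xs$.

Thus $\phi$ is a folding. Its labels lie in $M^+$ and include every $\min^w(M^+)$, so $M(\phi)=M^+$ by Lemma~\ref{lem:face}. The formula for $M_\lambda(\phi)$ follows by listing the pieces in the chambers containing $\sigma$.
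\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We argue by induction on $n$, over all root systems. For $n=0$ there is only one Coxeter matroid, and every function is local. Let $n>0$, and let $f$ respect foldings.

We first show that $M\mapsto f(M^+)-f(M)$ is local. Apply the hypothesis to the folding of Lemma~\ref{lem:homotopy}, and split the integral over the relative interiors of the cones of $\Sigma_\Phi$. The origin contributes $f(M)$, so
\begin{equation}\label{eq:homotopy}
f(M^+)-f(M)=\sum_{\sigma\neq\{0\}}f_\sigma(M^\sigma).
\end{equation}
Here, for a Coxeter matroid $F$ contained in a coset $X=W_\sigma x$, we have put
\[
f_\sigma(F)=a\,f(F)+b\,f(F^+)+c\,f(Fs),
\]
where $a,b,c$ are the Euler characteristics of the subsets of $\relint\sigma$ on which $\ip{x\alpha^\vee}\cdot$ is greater than, equal to, and less than $-1$. Terms for empty subsets are omitted. Since $W_\sigma$ fixes $\sigma$ pointwise, these subsets depend only on $\sigma$ and $X$.

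Fix $\sigma=wD_J\neq\{0\}$, so that $|J|<n$, and write $X=wW_Jd$ as in \S\ref{sec:parabolic}. If $d\alpha\in V_J$, then $\ip{wd\alpha^\vee}\cdot$ vanishes on $\sigma$ and only the first term occurs. In either case, Lemma~\ref{lem:restriction} shows that $N\mapsto f_\sigma(wNd)$ respects foldings for $\Phi_J$. By induction it is local. By Lemmas~\ref{lem:restriction}(1) and~\ref{lem:face}, there are therefore functions $g_{X,u}\colon X\to A$ such that
\[
f_\sigma(M^\sigma)=\sum_{u\in W_J}g_{X,u}(\min^{wu}(M))\qquad\text{whenever }M^\sigma\subseteq X.
\]
The cosets $X$ partition $W$, so for each $u$ the functions $g_{X,u}$ combine into one function on $W$. Hence $M\mapsto f_\sigma(M^\sigma)$ is local, and so is \eqref{eq:homotopy}.

The simple reflection $s$ was arbitrary. Choose a reduced word $s_{i_1}\cdots s_{i_\ell}$ for the longest element of $W$, and set $M_0=M$ and $M_k=M_{k-1}\cup M_{k-1}s_{i_k}$. Every element of $W$ is the product of a subword, so $M_\ell=W$. Thus
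\[
f(M)=f(W)-\sum_{k=1}^\ell\big(f(M_k)-f(M_{k-1})\big).
\]
The $k$th difference is a local function of $M_{k-1}$. By \eqref{eq:plus}, $\min^w(M_{k-1})$ is determined by $w$ and $\min^w(M)$, so this difference is also a local function of $M$. Constant functions are local, and therefore $f$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Indicator functions satisfy \eqref{eq:subdivision} for any subdivision of a polytope; this is the standard inclusion-exclusion identity, compare \cite[\S3]{AFR10}. So (1) implies (2), which clearly implies (3).

Assume (3), and let $\pi\colon W\to W/W_I$ be the projection. Given a folding $\phi$, take $p=\varpi$ in \eqref{eq:cells}. By Lemmas~\ref{lem:folding} and~\ref{lem:projection}, we obtain a regular subdivision of $\pi(M(\phi))$ whose cells are the base polytopes of the $\pi(M_\lambda(\phi))$. By \eqref{eq:duality}, the function $M\mapsto f(\pi(M))$ respects foldings. Proposition~\ref{prop:local} now gives functions $g_w$ such that
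\[
f(N)=f\big(\pi(\pi^{-1}(N))\big)=\sum_{w\in W}g_w\big(\min^w(\pi^{-1}(N))\big)\qquad(N\in\Mat_{\Phi,I}).
\]
By Lemma~\ref{lem:projection}, the term indexed by $w$ depends only on $\min^w(N)$. So $f$ is the composite of $\mathcal F$ with a homomorphism, and it is a valuation by Lemma~\ref{lem:vertex}.
\end{proof}

\subsection{Four-term relations in type $A$}\label{sec:typeA}

In convex geometry, valuations are commonly defined by the relations
\begin{equation}\label{eq:four}
f(M_0)+f(M_3)=f(M_1)+f(M_2)\quad\text{if }P_{M_0}=P_{M_1}\cap P_{M_2}\text{ and }P_{M_3}=P_{M_1}\cup P_{M_2}.
\end{equation}
Such a relation is a \textbf{hyperplane split} if $P_{M_1}$ and $P_{M_2}$ are the two proper parts into which a hyperplane cuts $P_{M_3}$. See \cite[Appendix A]{EHL23} for a comparison of these notions for other families of polytopes.

\begin{theorem}\label{thm:typeA}
Let $W$ be the symmetric group on $[m]$.
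\begin{enumerate}
\item For every $I$, a function on $\Mat_{\Phi,I}$ satisfying \eqref{eq:four} is a valuation.
\item There is a function on matroids of rank $4$ on $15$ elements that respects all hyperplane splits but is not a valuation.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A member $M$ of $\Mat_{\Phi,I}$ is the set of flags of bases of a sequence of matroids on $[m]$, each a quotient of the next \cite[Chapter 1]{BGW03}. By the greedy algorithm, $\min^w(M)$ is determined by the ranks of the sets $\{w(1),\dots,w(k)\}$ in these constituent matroids.

For distinct $a,b\in[m]$ and a matroid rank function $r$, put
\[
(\tau_{ab}r)(S)=
\begin{cases}
\max\big(r(S),r(S-a+b)\big)&\text{if }a\in S\text{ and }b\notin S,\\
r(S)&\text{otherwise.}
\end{cases}
\]
For $a\in S$ this equals $\min(r(S-a)+1,\,r(S+b))$. So $\tau_{ab}r$ is the rank function obtained by replacing $a$ with a point placed freely on the flat spanned by $\{a,b\}$ \cite[\S7.2]{Oxl11}. Quotient pairs are exactly the pairs $(L/Z,L\setminus Z)$ with $L$ a matroid on $[m]\sqcup Z$ \cite[\S7.3]{Oxl11}, and $\tau_{ab}$ commutes with deleting and contracting $Z$. Applying $\tau_{ab}$ to each constituent therefore gives a member $\tau_{ab}M\supseteq M$ of $\Mat_{\Phi,I}$.

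Put $M_0=M$, $M_1=\tau_{ab}M$, $M_2=\tau_{ba}M$, and $M_3=\tau_{ab}\tau_{ba}M=\tau_{ba}\tau_{ab}M$. If $a$ precedes $b$ in $w(1),\dots,w(m)$, then $\tau_{ba}$ does not change $\min^w$. Otherwise $\tau_{ab}$ does not. Lemma~\ref{lem:vertex} gives $\one_{M_0}+\one_{M_3}=\one_{M_1}+\one_{M_2}$. Since $M_0\subseteq M_3$, these four matroids are as in \eqref{eq:four}.

Let $f$ satisfy \eqref{eq:four}. By Theorem~\ref{thm:A}, we may subtract a valuation and assume that $f$ vanishes on Schubert matroids. Suppose $f\neq0$, and choose $M$ maximal under inclusion with $f(M)\neq0$. For each pair $a,b$, the relation above forces $\tau_{ab}M=M$ or $\tau_{ba}M=M$. In the first case, a basis of a constituent that contains $b$ but not $a$ remains a basis when $b$ is replaced by $a$. Thus $M$ is $(\be_b-\be_a)$-closed. So, for every root $\beta$, the set $M$ is $\beta$-closed or $(-\beta)$-closed.

Choose $w$ with $-z_M\in wD$, and let $\beta\in wR^+$, so that $\ip\beta{z_M}\leq0$. If $M$ is $(-\beta)$-closed, then \eqref{eq:closed} forces $s_\beta M=M$. Thus $M$ is $\beta$-closed for all $\beta\in wR^+$. By (B1) it is an upper set for $\leq^w$, so $M=\Omega^w_{\min^w(M)}$. This contradicts $f(M)\neq0$.

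(2) Let $M$ be the binary projective geometry $\mathrm{PG}(3,2)$, and let $f$ equal $1$ on $M$ and $0$ elsewhere. The stabilizer of $M$ in $W$ is a proper transitive subgroup, so $M$ is not a Schubert matroid by Lemma~\ref{lem:stabilizer}. Hence $f$ is not a valuation, by Theorem~\ref{thm:A}. We show that $M$ occurs in no hyperplane split.

The polytope $P_M$ has full dimension, so $M\neq M_0$. Base polytopes of binary matroids have no hyperplane splits \cite{CRA11}, so $M\neq M_3$. It remains to exclude $P_M=P_N\cap H^-$ for a matroid $N$ and a closed half-space $H^-\not\supseteq P_N$.

Use the standard $0/1$ coordinates. The facets of $P_M$ that meet the interior of the hypersimplex are given by $\sum_{i\in F}x_i\leq r_M(F)$, for the proper flats $F$ with $|F|\geq2$ and with $M|F$ and $M/F$ connected \cite[\S2]{FS05}. These flats are all the lines and planes of $M$. So $H^-$ corresponds to one of them, say $F$. All other facet inequalities of $P_M$ hold on $P_N$, so all other lines and planes keep their rank in $N$.

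If $F$ is a line, it is the intersection of two planes, and submodularity gives $r_N(F)\leq3+3-4=2$. If $F$ is a plane, it is generated from three points by repeatedly adding the third point of a line. As $N\supseteq M$ is simple and all lines have rank $2$ in $N$, we get $r_N(F)\leq3$. In both cases $P_N\subseteq H^-$, a contradiction.
\end{proof}

\begin{remark}
By part (2), regular subdivisions cannot be replaced by hyperplane splits in Theorem~\ref{thm:B}. The last step in the proof of (1) is the flag version of the known fact that shifted matroids are Schubert matroids. We do not know whether (1) holds for all finite reflection groups.
\end{remark}

\end{document}
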